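\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
{\theoremstyle{remark} \newtheorem{example}[theorem]{Example}}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Nbb}{{\mathbb{N}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\GL}{GL}

\title{Monomial schemes and sharp B\'ezout inequalities for excess intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the intersection of $n$ hypersurfaces of degree $d$ in $\Pbb^n$ has components of given positive dimension and degree. We prove that the number of its isolated points is at most the excess number of a monomial complete intersection of type $(1,\dots,1,t,d,\dots,d)$ with that dimension and degree. The bound is attained whenever $t$ is an integer, and it requires no hypothesis on singularities, multiplicities, or the characteristic. We also find the exact maximum when the degrees of the components of every positive dimension are prescribed, with sum less than $d$. Both results come from an isoperimetric inequality for Newton regions.
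\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}
When $n$ hypersurfaces of degree $d$ in $\Pbb^n$ meet along a locus of positive dimension, this locus absorbs part of the B\'ezout number $d^n$. What remains is the {\em excess number}, which is the quantity sought in many enumerative problems. The absorbed part is determined by a Segre class, and depends on the entire scheme structure of the locus. For monomial schemes, Aluffi conjectured in \cite{A13} and proved in \cite{A16} that the Segre class is an integral over a Newton region. He also suggested in \cite{A13} that general schemes should be approached through monomial ones and through convex bodies.

Often one knows only the dimension and the degree of the excess locus. {\em How many of the $d^n$ points must it absorb?\/} We show that the extremal cases for this question are monomial schemes.

We work over an algebraically closed field $\Bbbk$ of any characteristic. For a closed subscheme $S\subsetneq\Pbb^n$, let
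\[
e_c(S)=\sum_W e_W\deg W ,
\]
where $W$ runs over the irreducible components of $S$ of codimension $c$, and $e_W\ge 1$ is the Samuel multiplicity of the ideal of $S$ at $W$. If $S$ is the intersection of $n$ hypersurfaces of degree $d$, then $e_n(S)$ is the number of its isolated points, counted with intersection multiplicities. The refined B\'ezout theorem of Fulton--MacPherson--Lazarsfeld and St\"uckrad--Vogel (\cite[Chapter~12]{Ful}, \cite{FOV}) gives
\begin{equation}\label{refined}
\sum_{c=1}^n e_c(S)\,d^{\,n-c}\le d^n .
\end{equation}
This is far from optimal. For example, it credits a line with $d$ points, while a line absorbs $nd-n+1$ points of the intersection of general hypersurfaces containing it.

\subsection{}
Write $h_r$ for the complete homogeneous symmetric polynomial of degree $r$. Our main result is the following.

\begin{theorem}\label{mainthm}
Let $S$ be the intersection of $n$ hypersurfaces of degree $d$ in $\Pbb^n$. Assume that $e_c(S)\ge e\ge1$ for some $c<n$, and write $e=t\,d^k$, with $k\in\{0,\dots,c-1\}$ and $t\in[1,d]$. Then
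\begin{equation}\label{eq:main}
e_n(S)\le d^n-e\cdot h_{n-c}\bigl(d,\ d-t,\ \underbrace{d-1,\dots,d-1}_{c-k-1}\bigr).
\end{equation}
If $t$ is an integer, then equality holds for general hypersurfaces containing the monomial scheme with ideal
\[
(x_1,\dots,x_{c-k-1},\ x_{c-k}^{\,t},\ x_{c-k+1}^{\,d},\dots,x_c^{\,d}).
\]
\end{theorem}

Thus the bound is exact for all $e\le d$, for $e=2d,3d,\dots,d^2$, for $e=2d^2,\dots,d^3$, and so on up to the largest possible value $d^c$. We do not determine the exact maximum for other $e$. However, rounding $t$ up shows that the subtracted term cannot be improved by a factor larger than $\lceil t\rceil/t<2$.

\begin{example}\label{quadrics}
In an intersection of $n$ quadrics, a component of dimension $r\ge1$ and degree $2^k$ forces the loss of at least
\[
2^k\left(\binom{n-k}{0}+\binom{n-k}{1}+\cdots+\binom{n-k}{r}\right)
\]
isolated points, where \eqref{refined} gives $2^{k+r}$. If the intersection of ten quadrics in $\Pbb^{10}$ has a surface of degree $8$ as a component, then it has at most $792$ isolated points, and $792$ occurs. The bound from \eqref{refined} is $992$.
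\qede\end{example}

\subsection{}
Theorem~\ref{mainthm} has a counterpart for Segre classes, which allows unequal degrees. Let $S\subsetneq\Pbb^n$ be a closed subscheme with $e=e_c(S)>0$, and let $\delta_1\le\dots\le\delta_c$ be positive integers. We consider two alternative hypotheses.
\begin{itemize}
\item[(a)] All $\delta_i$ equal $\delta$, and the codimension $c$ components of $S$ are also components of the intersection of all hypersurfaces of degree $\delta$ containing $S$.
\item[(b)] $S$ lies in a complete intersection of type $(\delta_1,\dots,\delta_c)$.
\end{itemize}
In both cases $e\le\delta_1\cdots\delta_c$. So there are $q\in\{1,\dots,c\}$ and $t\in[1,\delta_q]$ such that the entries of
\begin{equation}\label{tau}
\tau=(\tau_1,\dots,\tau_c)=(1,\dots,1,\ t,\ \delta_{q+1},\dots,\delta_c)
\end{equation}
have product $e$. Let $H$ denote the hyperplane class.

\begin{theorem}\label{segrethm}
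Assume {\rm(a)} or {\rm(b)}, and that $S$ is cut out by forms of degree $d\ge\delta_c$. Then for all $d_1,\dots,d_n\ge d$,
\[
\int\prod_{i=1}^n(1+d_iH)\cap s(S,\Pbb^n)\ \ge\
\int\prod_{i=1}^n(1+d_iH)\prod_{j=1}^c\frac{\tau_jH}{1+\tau_jH}\cap[\Pbb^n].
\]
\end{theorem}

In other words, these excess numbers of $S$ are at most those of a complete intersection of type $\tau$. When the excess components have small total degree, we can account for all of them at once.

\begin{theorem}\label{allthm}
Let $n\ge2$, and let $e_1,\dots,e_{n-1}$ be nonnegative integers with sum less than $d$. Put $\beta_j=d-1-(e_1+\cdots+e_j)$ for $j<n$, and $\beta_n=\beta_{n-1}$. Among the intersections $S$ of $n$ hypersurfaces of degree $d$ in $\Pbb^n$ with $e_c(S)=e_c$ for all $c<n$, the maximum of $e_n(S)$ is exactly
\begin{equation}\label{eq:all}
1+\sum_{j=1}^n h_{n+1-j}(\beta_1,\dots,\beta_j).
\end{equation}
\end{theorem}

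\begin{example}
Consider four cubics in $\Pbb^4$ whose excess components are a plane and a line, each of multiplicity one. Here $\beta=(2,1,0,0)$, so the maximum number of isolated points is $1+16+15+7+3=42$. The bound from \eqref{refined} is $69$.
\qede\end{example}

\subsection{}
The best earlier general bound known to us comes from the Khovanskii--Teissier inequalities, that is, from the log-concavity of projective degrees (see \cite{Huh}). When $S$ has codimension $c$, they yield
\[
e_n(S)\le d^{\,c-1}\bigl(d-e/d^{\,c-1}\bigr)^{n-c+1}.
\]
This coincides with \eqref{eq:main} in the top range $e\ge d^{\,c-1}$. In Example~\ref{quadrics} it gives $930$. Exact formulas for excess numbers, such as those in \cite{A16}, \cite{A21}, \cite{Rod}, \cite{Mon}, take the ideal or the equations as input, and address a different question.

Theorem~\ref{segrethm}(b) is an analogue for Segre classes of the Eisenbud--Green--Harris conjecture \cite{EGH} on the Hilbert functions of ideals containing a regular sequence. A proof of that conjecture in characteristic zero has recently appeared in \cite{OAI}; we do not use it. A Segre class depends on the Hilbert functions of all powers of an ideal, and not just on that of the ideal. The two statements overlap for nonsingular curves, whose Segre class is determined by the degree and the genus (Example~\ref{genus}).

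Our Newton regions are complements of the limiting shapes of generic initial ideals studied by Mayes \cite{May} and by Dumnicki, Szpond and Tutaj-Gasi\'nska \cite{DST}. They are instances of the constructions of \cite{LM} and \cite{KK}, which Aluffi related to Segre classes in \cite{A21}. Borel-fixed convex bodies also occur in the work of Fulger and Lozovanu \cite{FL}. The idea of constraining a linear series by differentiating its sections is familiar from \cite{EKL}. The new ingredient is a sharp comparison between such a region and a simplex.

\subsection{}
Here is the shape of the argument. To the codimension $c$ part of $S$ we attach a region $N\subset\Rbb_{\ge0}^c$ of volume $e_c(S)/c!$, such that at least
\[
\frac{n!}{(n-c)!}\int_N(d-a_1-\cdots-a_c)^{n-c}\,da
\]
points are absorbed. This region is a union of coordinate simplices whose intercepts satisfy $1\le\lambda_1\le\dots\le\lambda_c\le d$. Among all such unions with a given volume, the integral is least for the single simplex with intercepts $(1,\dots,1,t,d,\dots,d)$. We deduce this from a correlation inequality, which we prove with a P\'olya urn.

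The minimum is then evaluated by a standard formula, which is the coefficientwise form of the simplex integral in \cite{A13}. If $T$ is a $c$-simplex and $\ell$ is an affine function with values $\ell_0,\dots,\ell_c$ at its vertices, then
\begin{equation}\label{simplex}
\frac{(r+c)!}{r!}\int_T\ell^{\,r}=c!\Vol(T)\,h_r(\ell_0,\dots,\ell_c).
\end{equation}

We prove Theorems~\ref{mainthm} and~\ref{segrethm} in \S\ref{proof}, and Theorem~\ref{allthm} in \S\ref{several}.

\section{Proof of Theorems~\ref{mainthm} and~\ref{segrethm}}\label{proof}

The statements are unaffected by extending $\Bbbk$, so we assume that $\Bbbk$ is uncountable. For a vector $a$ we write $|a|$ for the sum of its entries, and $\sigma_i=a_1+\cdots+a_i$ for its partial sums, with $\sigma_0=0$. The standard basis vectors are denoted by $u_i$, and $x_+=\max(x,0)$.

\subsection{A correlation inequality}
Let $\Delta$ be the set of $y\in\Rbb_{>0}^r$ with $y_0:=1-|y|>0$. Fix $s\ge0$, and let $\pi$ be the probability measure on $\Delta$ with density proportional to $y_0^s$. Besides $(y_1,\dots,y_r)$, we use the coordinates $z_i=y_i/y_0$ on $\Delta$. The next lemma resembles the inequality of Harris \cite{Har}, but the two functions are monotone in different coordinate systems.

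\begin{lemma}\label{corr}
Let $f$ and $\eta$ be Borel functions on $\Delta$, with $f$ bounded and $\eta$ $\pi$-integrable, and let $\epsilon_1,\dots,\epsilon_r\in\{\pm1\}$. Assume that for each $i\ge1$,
\begin{itemize}
\item $\epsilon_if$ is nondecreasing in $y_i$, as a function of $(y_1,\dots,y_r)$;
\item $\epsilon_i\eta$ is nondecreasing in $z_i$, as a function of $(z_1,\dots,z_r)$.
\end{itemize}
Then $\int f\eta\,d\pi\ge\int f\,d\pi\int\eta\,d\pi$.
\end{lemma}

\begin{proof}
For $\kappa\in\Nbb^{r+1}$, let $\pi_\kappa$ be the probability measure proportional to $y_0^{\kappa_0}\cdots y_r^{\kappa_r}\pi$. Put $A(\kappa)=\int f\,d\pi_\kappa$ and $B(\kappa)=\int\eta\,d\pi_\kappa$. Fix $\kappa$, and abbreviate $A_i=A(\kappa+u_i)$ and $B_i=B(\kappa+u_i)$ for $0\le i\le r$.

The Dirichlet measure $\pi_\kappa$ is the law of $(y_0,\dots,y_r)=X/|X|$, where $X_0,\dots,X_r$ are independent Gamma variables of scale one. Adding an independent standard exponential variable $\xi$ to $X_i$ produces $\pi_{\kappa+u_i}$. Let $i\ge1$. Adding $\xi$ to $X_i$ {\em instead of to $X_0$\/} increases $y_i$, and leaves the other coordinates among $y_1,\dots,y_r$ unchanged. Adding $\xi$ to $X_i$ {\em instead of not adding it\/} increases $z_i=X_i/X_0$, and leaves the other $z_j$ unchanged. Hence
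\[
\epsilon_i(A_i-A_0)\ge0,\qquad \epsilon_i(B_i-B(\kappa))\ge0 .
\]
With $p_i=\int y_i\,d\pi_\kappa$, we have $\pi_\kappa=\sum_{i=0}^rp_i\pi_{\kappa+u_i}$. In particular $\sum_ip_i(B_i-B(\kappa))=0$, and therefore
\begin{equation}\label{step}
\sum_{i=0}^rp_iA_iB_i-A(\kappa)B(\kappa)=\sum_{i=1}^rp_i(A_i-A_0)(B_i-B(\kappa))\ge0 .
\end{equation}

Now draw $y$ according to $\pi$. Given $y$, draw independent letters from $\{0,\dots,r\}$ with probabilities $y_0,\dots,y_r$, and let $\kappa^{(m)}$ record how often each letter occurs among the first $m$. Given these $m$ letters, $y$ has law $\pi_{\kappa^{(m)}}$, and the next letter is $i$ with the corresponding probability $p_i$. By \eqref{step}, the expectation of $A(\kappa^{(m)})B(\kappa^{(m)})$ is nondecreasing in $m$. For $m=0$ it equals $\int f\,d\pi\int\eta\,d\pi$.

By the law of large numbers, the letters determine $y$. So the martingales $A(\kappa^{(m)})$ and $B(\kappa^{(m)})$ converge to $f(y)$ and $\eta(y)$, almost surely and in $L^1$. The first is bounded, so the expectation of the product tends to $\int f\eta\,d\pi$.
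\end{proof}

\subsection{Comparison with a simplex}
For $\lambda\in\Rbb_{>0}^c$, let
\[
T(\lambda)=\{a\in\Rbb_{\ge0}^c\,|\,a_1/\lambda_1+\cdots+a_c/\lambda_c<1\}.
\]
We call $N\subset\Rbb_{\ge0}^c$ {\em admissible\/} if it is bounded and $N=\bigcup_{\lambda\in\Lambda}T(\lambda)$, for a nonempty set $\Lambda$ of vectors with $1\le\lambda_1\le\dots\le\lambda_c$.

\begin{prop}\label{compare}
Let $N$ be admissible and let $1\le q\le c$. Assume that $\lambda_l\le\delta_l$ for all $\lambda\in\Lambda$ and $l>q$. Let $T=T(\tau)$, where $\tau=(1,\dots,1,t,\delta_{q+1},\dots,\delta_c)$ and $t$ is determined by $\Vol T=\Vol N$. Let
\[
\omega(a)=\Omega(|a|;\sigma_1,\dots,\sigma_{q-1}),
\]
where $\Omega$ is bounded, continuous, nonincreasing in its first argument, and nondecreasing in the others. Then $\int_N\omega\ge\int_T\omega$.
\end{prop}

\begin{proof}
Since the volumes agree, it suffices to show that $\Vol(N\cap U)\le\Vol(T\cap U)$ for each strict sublevel set $U$ of $\omega$. Up to a null set, $U=\{|a|>\theta(\sigma)\}$ for a nondecreasing Borel function $\theta$ of $\sigma=(\sigma_1,\dots,\sigma_{q-1})$. As $N$ and $T$ are bounded, we may truncate $\theta$ and assume that it is finite.

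Let $b\in\Rbb_{\ge0}^{c-1}$ denote $a$ with the entry $a_q$ omitted. The fibers of $N$ and $T$ over $b$ are possibly empty intervals $[0,\varphi(b))$ and $[0,\varphi^*(b))$. Put $\ell(b)=(\theta(\sigma)-|b|)_+$. Then
\[
\Vol(N\cap U)=\int(\varphi-\ell)_+\,db,\qquad \Vol(T\cap U)=\int(\varphi^*-\ell)_+\,db .
\]
Write $\nu_i=1/\lambda_i$. Define $f(b)=1$ if for some $\lambda\in\Lambda$
\begin{equation}\label{deff}
\nu_q\,\theta(\sigma)+\sum_{i<q}(\nu_i-\nu_{i+1})\,\sigma_i-\sum_{l>q}(\nu_q-\nu_l)\,a_l<1,
\end{equation}
and $f(b)=0$ otherwise. The left side of \eqref{deff} is the value of $\sum\nu_ia_i$ at $a_q=\theta(\sigma)-|b|$. If this value of $a_q$ is nonnegative, then $f=1$ exactly when $\ell<\varphi$. If it is negative, then $\ell=0$, and $\varphi>0$ implies $f=1$. In both cases
\begin{equation}\label{linear}
(\varphi-\ell)_+=f\cdot(\varphi-\ell).
\end{equation}
We regard $f$ also as a function $f(\sigma_1,\dots,\sigma_{q-1};a_{q+1},\dots,a_c)$ on $\Rbb_{\ge0}^c$. Since $\nu_1\ge\dots\ge\nu_c$, it is nonincreasing in the $\sigma_i$ and nondecreasing in the $a_l$.

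\begin{claim}\label{dominate}
$\int_Nf\le\int_Tf$; that is, $\int f\varphi\,db\le\int f\varphi^*\,db$.
\end{claim}

\begin{proof}
Put $y_i=a_i/\tau_i$ and $\rho=1-\sum_{l>q}y_l$. On $N$ we have $\rho>0$, because $\lambda_l\le\delta_l$. For $0\le j<q$, let $N_j\subseteq N$ consist of the points at which $j$ is the largest index less than $q$ with $\sigma_j<\rho$. These sets partition $N$. It suffices to show that the mean of $f$ on each $N_j$ of positive volume is at most its mean on $T$.

Fix $j$, and let $J=\{1,\dots,j\}\cup\{q+1,\dots,c\}$. Up to null sets, $y=(y_i)_{i\in J}$ maps both $N_j$ and $T$ to the simplex $\Delta$ of Lemma~\ref{corr}, with $y_0=\rho-\sigma_j$. Write the remaining coordinates as $a_i=y_0v_i$, for $j<i\le q$. The inequality $\sum\nu_ia_i<1=y_0+\sum_{i\in J}y_i$ becomes
\begin{equation}\label{fiber}
\sum_{i\in J}(\nu_i\tau_i-1)z_i+\sum_{j<i\le q}\nu_iv_i<1 .
\end{equation}
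Thus the fiber of $N_j$ over $y$ has volume $y_0^{q-j}\eta(y)$. Here $\eta(y)$ is the volume of the set of $v\ge0$ that satisfy \eqref{fiber} for some $\lambda\in\Lambda$, and also $v_{j+1}\ge1$ in case $j<q-1$. The coefficient $\nu_i\tau_i-1$ is $\le0$ for $i\le j$, and $\ge0$ for $i>q$. Hence $\eta$ is nondecreasing in $z_i$ for $i\le j$, and nonincreasing in $z_i$ for $i>q$. The fiber of $T$ over $y$ has volume proportional to $y_0^{q-j}$, so the uniform measure on $T$ projects to $\pi$, with $s=q-j$.

Define a function on $\Delta$ by
\[
f_j(y)=f(\sigma_1,\dots,\sigma_j,\rho,\dots,\rho;\,a_{q+1},\dots,a_c).
\]
It is nonincreasing in $y_i$ for $i\le j$. It is nondecreasing in $y_i$ for $i>q$, since raising such a $y_i$ raises $a_i$ and lowers $\rho$. For $j<i<q$ we have $\sigma_i\ge\rho$ on $N_j$, and $\sigma_i<\rho$ on $T$. So $f\le f_j$ on $N_j$, and $f_j\le f$ on $T$. Applying Lemma~\ref{corr} to $-f_j$ and $\eta$, we get
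\[
\frac1{\Vol N_j}\int_{N_j}f\ \le\ \frac{\int f_j\,\eta\,d\pi}{\int\eta\,d\pi}\ \le\ \int f_j\,d\pi\ \le\ \frac1{\Vol T}\int_Tf .\qedhere
\]
\end{proof}

By \eqref{linear} and Claim~\ref{dominate},
\[
\int(\varphi-\ell)_+=\int f\cdot(\varphi-\ell)\le\int f\cdot(\varphi^*-\ell)\le\int(\varphi^*-\ell)_+ .\qedhere
\]
\end{proof}

\subsection{Newton regions in general coordinates}\label{newton}
Let $K\supseteq\Bbbk$ be a field, and let $\fa\subsetneq K[x_1,\dots,x_c]$ be an ideal of finite colength. Define $e>0$ by
\[
\dim_KK[x]/\fa^m=e\,m^c/c!+O(m^{c-1}).
\]
Fix a monomial order with $x_1>\dots>x_c$. After a very general change of coordinates in $\GL_c(\Bbbk)$, the initial ideal of every $\fa^m$ is {\em Borel-fixed}: it is stable under the substitutions $x_i\mapsto x_i+x_{i-1}$.

This is the theorem of Galligo and Bayer--Stillman \cite[\S15.9]{Eis}. We recall the argument, since our ideals are not homogeneous. Let $V$ be the space of elements of $\fa^m$ up to a given degree, and let $w$ span its top exterior power. The weight of a wedge of monomials is their product. Let $w_0$ be a wedge of greatest weight among those occurring in the $\GL_c$-module generated by $w$. For general $g$, the wedge $w_0$ occurs in $gw$. It is then the wedge of the leading monomials of $gV$, and it is the only term of $gw$ of its weight. So $w_0$ belongs to the module. The substitution $x_i\mapsto x_i+x_{i-1}$ can only add terms of greater weight to $w_0$, so it fixes $w_0$, as needed.

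In such coordinates, let $\Gamma_m\subset\Nbb^c$ be the set of leading exponents of $\fa^m$. Let $P$ be the closure of $\bigcup_m\frac1m\Gamma_m$. The {\em Newton region\/} of $\fa$ is $N=\Rbb_{\ge0}^c\smallsetminus P$.

We have $\Gamma_m+\Gamma_{m'}\subseteq\Gamma_{m+m'}$ and $\Gamma_m+\Nbb^c=\Gamma_m$. So $P$ is convex and stable under adding nonnegative vectors, and $N$ is bounded. Moreover:
\begin{equation}\label{interior}
\text{if $\gamma_m\in\Nbb^c$ and $\gamma_m/m\to a\in\operatorname{int}P$, then $\gamma_m\in\Gamma_m$ for large $m$.}
\end{equation}
Indeed, choose $\gamma\in\Gamma_M$ with $\gamma/M<a$ in every coordinate, and any $\gamma'\in\Gamma_1$. Write $m=iM+i'$ with $0\le i'<M$. Then $i\gamma+i'\gamma'\in\Gamma_m$, and this vector is $\le\gamma_m$ for large $m$.

By \eqref{interior} and dominated convergence, $c!\Vol N=e$. In the same way, if the order refines the total degree, then for $\delta>0$
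\begin{equation}\label{count}
\lim_{m\to\infty}m^{-c}\dim(\fa^m)_{\le\delta m}=\Vol(P\cap\{|a|\le\delta\}).
\end{equation}

\begin{lemma}\label{admiss}
The Newton region $N$ is admissible.
\end{lemma}

\begin{proof}
Since $e>0$, we have $0\notin P$. So $P=\{\psi\ge1\}$ for a concave function $\psi$ on the orthant, homogeneous of degree one and positive away from $0$. This function is the infimum of the linear forms $\nu=\nabla\psi(a)$, as $a$ runs over the points of the open orthant at which $\psi$ is differentiable and $\psi(a)=1$. Hence $N$ is the union of the simplices $T(1/\nu_1,\dots,1/\nu_c)$, where $\nu_i\ge\psi(u_i)>0$. We must show that $\nu_i\le1$ for all $i$, and that $\nu_{i-1}\ge\nu_i$ for $i>1$.

Fix $a$ and $i$. Let $s$ be a large integer which is nonzero in $K$, and put $\epsilon=a_i/(s+\frac12)<1$. Choose $\xi>1$ with $\xi a_i/\epsilon<s+1$, and note that $\xi a\in\operatorname{int}P$. Let $j$ tend to infinity, through powers of the characteristic if that is positive. Put $m=\lfloor j/\epsilon\rfloor$ and $\gamma=\lfloor m\xi a\rfloor$. For large $j$ we have $\gamma\in\Gamma_m$ by \eqref{interior}, and $\lfloor\gamma_i/j\rfloor=s$. Therefore $\binom{\gamma_i}j\ne0$ in $K$; in positive characteristic this follows from Lucas's theorem.

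The $j$-th Hasse derivative with respect to $x_i$ maps $\fa^m$ to $\fa^{m-j}$, by the Leibniz rule. Applying it to a polynomial with leading exponent $\gamma$ gives $\gamma-ju_i\in\Gamma_{m-j}$. For $i>1$, Borel-fixedness gives $\gamma-ju_i+ju_{i-1}\in\Gamma_m$. Letting $j\to\infty$ and then $\xi\to1$, we obtain
\[
\psi(a-\epsilon u_i)\ge1-\epsilon,\qquad\psi(a-\epsilon u_i+\epsilon u_{i-1})\ge1 .
\]
These hold for arbitrarily small $\epsilon$, so $\nu_i\le1$ and $\nu_{i-1}\ge\nu_i$.
\end{proof}

\subsection{The intersection number}
Let $E$ be the exceptional divisor of the blow-up of $\Pbb^n$ along a subscheme with ideal sheaf $\mathcal I$, and assume that $L=dH-E$ is nef. For large $m$, the sections of $mL$ are those of $\mathcal I^m(dm)$. Asymptotic Riemann--Roch for nef divisors \cite[VI.2.15]{Kol} then gives
\begin{equation}\label{RR}
L^n=\lim_{m\to\infty}\frac{n!}{m^n}\dim H^0(\Pbb^n,\mathcal I^m(dm)).
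\end{equation}

\begin{prop}\label{nef}
Let $S$ satisfy {\rm(a)} or {\rm(b)}, with $e=e_c(S)>0$ and $\tau$ as in \eqref{tau}. Assume that $d\ge\delta_c$, and that $L=dH-E$ is nef on the blow-up along $S$. Then
\[
L^n\le d^n-\frac{n!}{(n-c)!}\int_{T(\tau)}(d-|a|)^{n-c}\,da
=d^n-e\,h_{n-c}(d,d-\tau_1,\dots,d-\tau_c).
\]
\end{prop}

\begin{proof}
Choose general affine coordinates $(x,w)=(x_1,\dots,x_c,w_1,\dots,w_{n-c})$. Let $I\subset\Bbbk[x,w]$ be the intersection of the primary components of the ideal of $S$ along its codimension $c$ components $W$. Each $W$ is finite of degree $\deg W$ over the $w$-space. So the $\Bbbk[w]$-module $\Bbbk[x,w]/I^m$ has rank $e\,m^c/c!+O(m^{c-1})$.

Apply generic freeness to the finitely generated algebra $\bigoplus_mI^m/I^{m+1}$. After a general translation of $w$, all the modules $\Bbbk[x,w]/I^m$ are locally free at $w=0$. Thus $\fa=I|_{w=0}\subset\Bbbk[x]$ is an ideal as in \S\ref{newton}, with the same $e$. Make a very general linear change of $x$, and let $N=\bigcup_{\lambda\in\Lambda}T(\lambda)$ be the Newton region of $\fa$ for the degree reverse lexicographic order.

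\begin{claim}\label{upper}
$\lambda_l\le\delta_l$ for all $\lambda\in\Lambda$ and all $l$.
\end{claim}

\begin{proof}
Assume (a). The fiber $w=0$ is general, so the points of $V(\fa)$ are isolated in the zero set of $\fa_{\le\delta}$. Let $E'$ be the exceptional divisor of the blow-up of $\Pbb^c$ along $\fa$. The divisor $\delta H-E'$ is positive on curves contained in $E'$ or disjoint from it. On any other curve, some element of $\fa_{\le\delta}$ does not vanish identically. So this divisor is nef, and its top self-intersection is $\delta^c-e$. By \eqref{RR} and \eqref{count},
\[
c!\Vol(N\cap\{|a|\le\delta\})=e=c!\Vol N .
\]
Hence no $T(\lambda)$ meets $\{|a|>\delta\}$, which is the claim.

Assume (b). Then $\fa$ contains polynomials whose leading forms $g_1,\dots,g_c$ are a regular sequence of degrees $\delta_1,\dots,\delta_c$. In general coordinates, $g_1,\dots,g_l$ restrict to a system of parameters on $x_{l+1}=\dots=x_c=0$. The ring $\Bbbk[x_1,\dots,x_l]$ is finite over the subring they generate. So there is a constant $C$ such that, for every $m$,
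\[
x_l^{\delta_lm+C}\in(g_1,\dots,g_l)^m+(x_{l+1},\dots,x_c).
\]
By our choice of order, $x_l^{\delta_lm+C}$ is then a leading monomial of $\fa^m$. Thus $\delta_lu_l\in P$, and $\lambda_l\le\delta_l$.
\end{proof}

Filter $(I^m)_{\le dm}$ by the order of vanishing along $w=0$. Let $\sum_{|\alpha|=i}w^\alpha F_\alpha(x)$ be the part of lowest order of one of its elements. Then $\deg F_\alpha\le dm-i$, and $F_\alpha\in\fa^m$ because $\Bbbk[x,w]/I^m$ is locally free at $w=0$. It follows that
\[
\dim(I^m)_{\le dm}\le\#\{(\gamma,\alpha)\in\Gamma_m\times\Nbb^{n-c}\,|\,|\gamma|+|\alpha|\le dm\}.
\]
The sections counted in \eqref{RR} lie in $(I^m)_{\le dm}$. Also $\Gamma_m\subset mP$, and $|a|\le d$ on $N$ by Claim~\ref{upper}. Therefore
\[
L^n\le d^n-\frac{n!}{(n-c)!}\int_N(d-|a|)^{n-c}\,da .
\]
By Lemma~\ref{admiss} and Claim~\ref{upper}, Proposition~\ref{compare} applies with $\omega=(d-|a|)_+^{n-c}$, or with $\omega=1$ if $n=c$. So we may replace $N$ by $T(\tau)$. The resulting integral is given by \eqref{simplex}.
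\end{proof}

\subsection{Conclusion}\label{conclusion}
For $j\ge c$, the substitution $v=H/(1+dH)$ in a residue shows that
\begin{equation}\label{coeff}
[H^j]\ (1+dH)^j\prod_{i=1}^c\frac{\tau_iH}{1+\tau_iH}=e\,h_{j-c}(d,d-\tau_1,\dots,d-\tau_c),
\end{equation}
where $[H^j]$ denotes the coefficient of $H^j$. For $j<c$ this coefficient is zero.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $S'$ be the scheme obtained from $S$ by deleting its isolated points. On the blow-up along $S'$, the $n$ equations give sections of $L=dH-E$ whose zero scheme is the finite scheme $S\smallsetminus S'$. So $L$ is nef and $L^n=e_n(S)$. The scheme $S'$ satisfies (a) with $\delta=d$, and Proposition~\ref{nef} gives \eqref{eq:main} for $e=e_c(S)$. The case of smaller $e$ follows, since $T(\tau)$ grows with $e$ and the integrand is nonnegative.

If $t$ is an integer, the monomial scheme in the statement is a complete intersection of type $\tau$, with Segre class $\prod_i\tau_iH/(1+\tau_iH)$. Take $n$ general forms of degree $d$ in its ideal. They generate the ideal at its generic point, so their intersection $S$ has $e_c(S)=e$. On the blow-up along the monomial scheme they meet in $L^n$ points, counted with multiplicity, none of them on $E$. By \eqref{coeff} with $j=n$, equality holds in \eqref{eq:main}.
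\end{proof}

\begin{proof}[Proof of Theorem~\ref{segrethm}]
The product $\prod_i(1+d_iH)=\prod_i((1+dH)+(d_i-d)H)$ is a nonnegative combination of the classes $(1+dH)^jH^{n-j}$, so it suffices to treat each of these. Since $s(S,\Pbb^n)$ is the push-forward of $E/(1+E)$,
\[
\int(1+dH)^jH^{n-j}\cap s(S,\Pbb^n)=d^j-L^jH^{n-j}.
\]
This is nonnegative, as $L$ and $H$ are nef and $E$ is effective. That settles the case $j<c$. For $j\ge c$, the number $L^jH^{n-j}$ is computed on the blow-up of a general $\Pbb^j$ along $S\cap\Pbb^j$. This section has the same $e_c$ and inherits (a) or (b). Now apply Proposition~\ref{nef} and \eqref{coeff}.
\end{proof}

\begin{example}\label{genus}
Let $C\subset\Pbb^n$ be a nonsingular curve of genus $g$ which is a component of an intersection of hypersurfaces of degree $\delta$. Write its degree as $e=t\delta^k$, with $1\le t\le\delta$. By Theorem~\ref{segrethm}, its normal bundle has degree at most $e\sum\tau_i$. That is,
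\[
2g-2\le e\,\bigl(k(\delta-1)+t-3\bigr).
\]
A bound of this kind is also predicted by the conjecture in \cite{EGH}. For curves on a fixed complete intersection surface, compare \cite{Tra}.
\qede\end{example}

\section{Components of several dimensions}\label{several}

We now prove Theorem~\ref{allthm}. The lexicographic order will let us count the conditions imposed by components of different dimensions separately.

\subsection{Successive leading coefficients}
Let $S$ be as in the theorem, and let $S'$ and $L$ be as in the proof of Theorem~\ref{mainthm}, so that $e_n(S)=L^n$. Choose general affine coordinates $x_1,\dots,x_n$. For $c<n$, let $I_c$ be the intersection of the primary components of the ideal of $S$ along its codimension $c$ components, with $I_c=(1)$ if there are none.

The projection of $V(I_c)$ to the coordinates $x_c,\dots,x_n$ has an equation $p_c$ which is monic in $x_c$. For $j<c$, the polynomial $p_j$ does not vanish on any component $W$ of $V(I_c)$. Indeed, a general $(j-1)$-plane through a point of $W\smallsetminus V(I_j)$ misses $V(I_j)$.

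Put $K_c=\Bbbk(x_{c+1},\dots,x_n)$ and $\fa_c=I_cK_c[x_1,\dots,x_c]$. For $c=n-1,\dots,1$ in turn, make a very general linear change of $x_1,\dots,x_c$. Each change preserves the countably many open conditions already imposed. So for each $c$ with $e_c>0$, the ideal $\fa_c$ has an admissible Newton region $N_c$ for the lexicographic order, of volume $e_c/c!$.

Let $\varphi_c(b)$ be the length of the fiber of $N_c$ over $(b_1,\dots,b_{c-1})$, and let $\varphi_c=0$ if $e_c=0$. For $e_c>0$,
\[
\varphi_c(b)=\sup_{\lambda\in\Lambda}\ \lambda_c\Bigl(1-\sum_{i<c}b_i/\lambda_i\Bigr)_+ .
\]
Thus $\varphi_c$ is a Lipschitz, nonincreasing function of the partial sums of $b$. Put
\[
\mathcal V(\varphi_1,\dots,\varphi_{n-1})=n!\Vol\Bigl\{b\in\Rbb_{\ge0}^n\,\Big|\,|b|+\sum_{c<n}\varphi_c(b)\le d\Bigr\}.
\]

\begin{prop}\label{lexcount}
$e_n(S)\le\mathcal V(\varphi_1,\dots,\varphi_{n-1})$.
\end{prop}

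\begin{proof}
For an ideal $J\subset R[x]$ and $i\in\Nbb$, let $J[i]\subset R$ be the ideal of coefficients of $x^i$ in the elements of $J$ of degree at most $i$. It contains $J\cap R$. Fix $m$. For $j\le c$ and $b\in\Nbb^{j-1}$, eliminate $x_1,\dots,x_{j-1}$ in this way, obtaining
\[
J_{c,b}=\fa_c^m[b_1]\cdots[b_{j-1}]\subset K_c[x_j,\dots,x_c].
\]
We need two facts about these ideals.

First, $J_{j,b}\subset K_j[x_j]$ has a monic generator $g_b$ which divides a power of $p_j$. By Gauss's lemma, $g_b\in\Bbbk[x_j,\dots,x_n]$. The vector $(b,\deg_{x_j}g_b)$ is a leading exponent of $\fa_j^m$, so $\deg g_b\ge m\varphi_j(b/m)$.

Second, let $j<c$. Then $p_j$ is a unit in the finite-dimensional algebra $K_c[x_1,\dots,x_c]/\fa_c^m$, hence in the subalgebra generated by $x_j,\dots,x_c$. So $g_b$ is a unit modulo $J_{c,b}$.

Let $V_b(r)$ be the space of polynomials in $\Bbbk[x_j,\dots,x_n]$ of degree at most $r$ that lie in $J_{c,b}$ for all $c$ with $j\le c<n$. If $j<n$, its elements are divisible by $g_b$, and by the second fact the quotients still lie in $J_{c,b}$ for $c>j$. Filter these quotients by their degree in $x_j$, and take leading coefficients. By the first fact,
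\[
\dim V_b(r)\le\sum_{b_j\ge0}\dim V_{(b,b_j)}\bigl(r-m\varphi_j(b/m)-b_j\bigr).
\]
For $j=n$, the space $V_b(r)$ consists of all polynomials in $x_n$ of degree at most $r$. Iterating from $j=1$ gives
\[
\dim V_\emptyset(dm)\le\#\Bigl\{b\in\Nbb^n\,\Big|\,|b|+m\sum_{c<n}\varphi_c(b/m)\le dm\Bigr\}.
\]
The sections counted in \eqref{RR} for $S'$ lie in $V_\emptyset(dm)$, and the statement follows.
\end{proof}

\subsection{The upper bound}
Let $\varphi_c^*(b)=e_c(1-b_1-\cdots-b_{c-1})_+$. For $e_c>0$, this is the fiber length of $T(1,\dots,1,e_c)$.

\begin{prop}\label{lexvol}
We have $\mathcal V(\varphi_1,\dots,\varphi_{n-1})\le\mathcal V(\varphi_1^*,\dots,\varphi_{n-1}^*)$, and the right side equals \eqref{eq:all}.
\end{prop}

\begin{proof}
We replace $\varphi_c$ by $\varphi_c^*$ for one $c$ at a time, and may assume $e_c>0$. Let $\Psi(b)$ be the sum of the other functions, whether already replaced or not. It is a continuous, nonincreasing function of the partial sums of $b$, and does not involve $b_{n-1}$ or $b_n$. Integrating first in $b_n$ gives
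\[
\frac{\mathcal V}{n!}=\int_{\Rbb_{\ge0}^{n-1}}(d-|b|-\Psi-\varphi_c)_+
=\int_{\Rbb_{\ge0}^{n-1}}(d-|b|-\Psi)_+-\int_{N_c}\Omega(|a|;\sigma_1,\dots,\sigma_{c-1})\,da .
\]
Here, if $b_1,\dots,b_{c-1}$ have partial sums $\sigma_1,\dots,\sigma_{c-1}$,
\[
\Omega(x;\sigma)=\Vol\{(b_c,\dots,b_{n-1})\ge0\,|\,x+b_c+\cdots+b_{n-1}+\Psi(b)\le d\}.
\]
For $x\ge0$ this function is bounded, continuous, nonincreasing in $x$, and nondecreasing in $\sigma$. By Proposition~\ref{compare} with $q=c$, the replacement does not decrease $\mathcal V$.

It remains to compute $\mathcal V(\varphi_1^*,\dots,\varphi_{n-1}^*)$. The simplex $|b|<1$ lies in the region, since $1+\sum e_c\le d$, and contributes $1$. Divide the rest according to the first index $j$ with $b_1+\cdots+b_j\ge1$. On the $j$-th piece, write
\[
b=(y_1,\dots,y_{j-1},\ y_j+v_j,\ v_{j+1},\dots,v_n),\qquad y,v\ge0,\quad y_1+\cdots+y_j=1 .
\]
The defining inequality becomes $|v|\le\beta_1y_1+\cdots+\beta_jy_j$, and all $\beta_i$ are nonnegative. Integrating in $v$ and applying \eqref{simplex}, we see that this piece contributes $h_{n+1-j}(\beta_1,\dots,\beta_j)$.
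\end{proof}

By Propositions~\ref{lexcount} and~\ref{lexvol}, $e_n(S)$ is at most \eqref{eq:all}.

\subsection{Extremal schemes}
Finally we show that the bound is attained. For $c<n$, let $g_c$ be a product of $e_c$ distinct forms $x_c-\zeta x_0$, with $\zeta\ne0$. Consider the ideal
\[
J=(g_1x_1,\ g_1g_2x_2,\ \dots,\ g_1\cdots g_{n-2}x_{n-2},\ g_1\cdots g_{n-1}),
\]
which is generated in degrees at most $d$. The components of $V(J)$ are the linear spaces $x_1=\dots=x_{c-1}=x_c-\zeta x_0=0$. There are $e_c$ of them in codimension $c$, and $J$ is reduced at their generic points.

Let $S$ be defined by $n$ general forms of degree $d$ in $J$. As in \S\ref{conclusion}, $e_c(S)=e_c$ for $c<n$, and $e_n(S)$ is the number $L^n$ on the blow-up along $J$.

Set $x_0=1$. For $b\in\Nbb^n$, the polynomial
\[
x^b\prod_{c<n}g_c^{\,(m-b_1-\cdots-b_{c-1})_+}
\]
is a multiple of a product of $m$ generators of $J$. To see this, take the first generator $b_1$ times, the second $b_2$ times, and so on, stopping at $m$ factors and using the last generator for any that remain. These polynomials have distinct leading monomials, and their degrees are $|b|+m\sum_c\varphi_c^*(b/m)$. By \eqref{RR},
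\[
e_n(S)=L^n\ge\mathcal V(\varphi_1^*,\dots,\varphi_{n-1}^*).
\]
Together with Proposition~\ref{lexvol}, this completes the proof of Theorem~\ref{allthm}.\qed

\end{document}
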